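\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\title{Strongly unbounded type via a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{conj}[lem]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{question}[lem]{Question}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{\mathsf{mod}}\nolimits}
\renewcommand{\deg}{\operatorname{\mathsf{deg}}\nolimits}
\renewcommand{\dim}{\operatorname{\mathsf{dim}}\nolimits}
\newcommand{\Ob}{\operatorname{\mathsf{Ob}}\nolimits}
\newcommand{\Sp}{\operatorname{\mathsf{Sp}}\nolimits}
\newcommand{\rad}{\operatorname{\mathsf{rad}}\nolimits}
\newcommand{\End}{\operatorname{\mathsf{End}}\nolimits}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}\nolimits}
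\newcommand{\Tor}{\operatorname{\mathsf{Tor}}\nolimits}
\newcommand{\Coker}{\operatorname{\mathsf{Coker}}\nolimits}
\newcommand{\Lex}{\operatorname{\mathsf{Lex}}\nolimits}
\newcommand{\Mat}{\operatorname{\mathsf{M}}\nolimits}
\newcommand{\length}{\operatorname{\mathsf{length}}\nolimits}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\op}{\mathrm{op}}
\def\C{{\mathsf C}}
\def\U{{\mathsf U}}
\def\bbN{{\mathbb N}}
\def\fr{{\mathfrak r}}

\begin{document}

\begin{abstract}
Krause described strongly unbounded type for abelian length categories in
terms of irreducible characters. We give a short proof of his theorem,
including the theorem of Crawley-Boevey on generic modules on which it
rests. The main step consists of one extremal choice and one dimension
count.
\end{abstract}

\maketitle

\section{Introduction}

The Second Brauer--Thrall Conjecture predicts that infinite representation
type is always witnessed by an infinite family of indecomposables of bounded
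size. For a Hom-finite length category with finitely many simple objects,
Krause showed that such a family exists precisely when the space of
irreducible characters is not discrete \cite[Theorem~3.4]{Kr2013}. This note
gives a simpler proof of that result (Theorem~\ref{th:main}).

The difficulty lies in one implication: a character that does not come from
an object of finite length must produce an infinite family. In \cite{Kr2013}
this is quoted from Crawley-Boevey \cite[\S9.6]{CB1992}, whose proof uses
lift categories; see also \cite{CB1993}. Over perfect fields there is a
related treatment via differential tensor algebras \cite{BPS2024}. In both
approaches one builds a sequence of categories and reduction functors, follows
the endolength along them, and then studies the hereditary algebras of
infinite type at which the process stops.

We prove the implication directly, for all artin algebras
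(Theorem~\ref{th:endo}). An endofinite module is placed in an affine space of
projective presentations, which we call a chart. We choose an extremal chart
and show that it has dimension zero. All charts live in the same category, so
there are no reduction functors and there is no norm to be transported. No
algebra of infinite type needs to be studied either, because a single
inequality (Lemma~\ref{le:count}) excludes all of them. Apart from textbook
facts, this part uses only that bimodules of type $A_2$, $B_2$, $G_2$ have
finite representation type \cite{DR1975}, and that modules over an algebra
of finite type are direct sums of finite-length modules \cite{RT1974}.

The ingredients have a long history. The use of projective presentations is
due to Drozd \cite{Dr1980}. The two cases in our final argument correspond to
regularisation and edge reduction, which go back to Kleiner and Roiter
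\cite{KR1975} and also underlie \cite{CB1992}. Passing to a stabiliser
subalgebra is the idea of Belitskii's algorithm \cite{Se2000}. The dimension
count is that of Tits \cite{Ga1972}, and we combine it with a familiar
argument on separable base change; compare \cite{JL1982}. Our contribution is
to arrange these ideas so that the surrounding theory becomes unnecessary.
The easier implications are elementary versions of Krause's arguments.

\section{Artin algebras}

Let $A$ be an artin algebra and $\mod A$ the category of its left modules of
finite length. For any $A$-module $M$ and $X\in\mod A$ put
\[\chi_M(X)=\length_{\End(M)}\Hom(X,M).\]
The number $\chi_M(A)$ is the \emph{endolength} of $M$, and $M$ is
\emph{endofinite} if this number is finite. We write $M^{(I)}$ for a direct
sum of copies of $M$ indexed by $I$. Then
\begin{equation}\label{eq:sum}
\chi_{M^{(I)}}=\chi_M\quad(I\neq\varnothing)\qquad\text{and}\qquad
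\chi_M=\sum_L\chi_L\quad(M\in\mod A),
\end{equation}
where $L$ runs through the isomorphism classes of indecomposable summands of
$M$. Indeed, the $\End(M^{(I)})$-submodules of $\Hom(X,M)^{(I)}$ are exactly
the $H^{(I)}$ with $H$ an $\End(M)$-submodule of $\Hom(X,M)$. The second
formula holds because a module $H$ over an artin algebra $E$ has length
$\sum_e\length_{eEe}eH$, with $e$ running through the primitive idempotents
up to isomorphism.

We use the conjecture in the form proposed in \cite[\S1.6]{CB1991}. It is
known for finite dimensional algebras over perfect fields \cite{BS2005}.

\begin{conj}[Brauer--Thrall II]\label{co:BT}
Every artin algebra of infinite representation type has infinitely many
non-isomorphic indecomposable finite-length modules of one and the same
endolength.
\end{conj}

Call $A$ \emph{e-discrete} if each $n\in\bbN$ is the endolength of only
finitely many indecomposables in $\mod A$, up to isomorphism. The following
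is a form of Crawley-Boevey's theorem. It is proved in
Sections~\ref{se:charts} and~\ref{se:endo}, independently of
Section~\ref{se:length}.

\begin{thm}\label{th:endo}
Let $G$ be an endofinite module over an e-discrete artin algebra $A$. Then
$G^{(I)}\cong N^{(I)}$ for some $N\in\mod A$ and some infinite set $I$.
\end{thm}

\section{Abelian length categories}\label{se:length}

Fix a commutative ring $k$ and a $k$-linear abelian length category $\C$. We
assume that all morphism spaces have finite length over $k$, and that there
are finitely many simple objects up to isomorphism.

\begin{defn}[\cite{CB1994,Kr2013}]
A function $\chi\colon\Ob\C\to\bbN$ is a \emph{character} if it is additive
on direct sums and if
\[\chi(\alpha):=\chi(X)-\chi(Y)+\chi(\Coker\alpha)\ge 0\]
for every morphism $\alpha\colon X\to Y$. Its \emph{degree} $\deg\chi$ is the
sum of its values on the isomorphism classes of simple objects. A non-zero
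character is \emph{irreducible} if it is not a sum of two non-zero
characters. The space $\Sp\C$ of irreducible characters carries Ziegler's
topology \cite{Zi1984,He1997}, for which the sets
$\U_\alpha=\{\chi\in\Sp\C\mid\chi(\alpha)\neq0\}$ are a basis.
\end{defn}

Induction on the length gives
\begin{equation}\label{eq:bound}
\chi(X)\le\length(X)\cdot\deg\chi .
\end{equation}
So non-zero characters have positive degree, and therefore each of them is a
finite sum of irreducible ones. For $M$ in $\C$ we define $\chi_M$ as for
modules and put $\deg M=\deg\chi_M$. These characters are called
\emph{finite}. Left exactness of $\Hom(-,M)$ shows that
\begin{equation}\label{eq:coker}
\chi_M(\alpha)=\length_{\End(M)}\Coker\Hom(\alpha,M).
\end{equation}

\begin{thm}[Krause]\label{th:main}
The following conditions \emph{(2)}, \emph{(3)}, \emph{(4)} are equivalent
and follow from \emph{(1)}. If Conjecture~\ref{co:BT} holds, then all four
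are equivalent.
\begin{enumerate}
\item Up to isomorphism, $\C$ has finitely many indecomposable objects.
\item Up to isomorphism, $\C$ has finitely many indecomposable objects of
each degree.
\item All irreducible characters for $\C$ are finite.
\item The space $\Sp\C$ is discrete.
\end{enumerate}
\end{thm}

As in \cite{Kr2013}, we use the dictionary between characters and objects
\cite[Theorem~3.6]{CB1994}: the rule $M\mapsto\chi_M$ is a bijection from the
isomorphism classes of indecomposable endofinite objects of
$\Lex(\C^\op,\Ab)$ to $\Sp\C$. Only two consequences are needed. The
character of an indecomposable object of $\C$ is irreducible; and for
$\C=\mod A$, every irreducible character equals $\chi_G$ for an endofinite
$A$-module $G$.

\begin{lem}\label{le:inj}
If \emph{(2)} or \emph{(3)} holds, then $\C$ is equivalent to $\mod A$ for
an artin algebra $A$.
\end{lem}
\begin{proof}
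It is enough to embed each simple object $S$ into an injective object. For
then $\C$ has an injective cogenerator $E$, the functor $\Hom(-,E)$ is a
duality onto the finite-length modules over the artin algebra $\End(E)$, and
we compose it with the usual duality.

Assume (2). An object with socle $S$ is indecomposable and has degree at most
$\length_k\End(S)$. So among these objects there is one of maximal length. It
has no proper essential extension and is therefore injective.

Assume (3). The Jordan--H\"older multiplicity of $S$ is a character of degree
one. It is thus irreducible, and equals $\chi_M$ for some $M$ in $\C$. We
have $\chi_M(\alpha)=0$ for every monomorphism $\alpha$, so $M$ is injective
by \eqref{eq:coker}. Also $\Hom(S,M)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The implication (1) $\Rightarrow$ (2) is trivial.

(4) $\Rightarrow$ (3): Let $\{\chi\}=\U_\alpha$ with $\alpha\colon X\to Y$.
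Since $\chi(\alpha)\ne0$, the morphism $\alpha$ is not a split monomorphism.
Hence $\Hom(\alpha,L)$ is not surjective for some indecomposable summand $L$
of $X$. Then $\chi_L\in\U_\alpha$ by \eqref{eq:coker}, so $\chi=\chi_L$.

For the other implications we may take $\C=\mod A$, by Lemma~\ref{le:inj}.
Each indecomposable $N\in\mod A$ admits a left almost split map
$\alpha_N\colon N\to N'$ \cite[Chapter~V]{ARS}. By \eqref{eq:coker}, an
indecomposable $L\in\mod A$ satisfies
\begin{equation}\label{eq:ar}
\chi_L(\alpha_N)\neq0\quad\iff\quad L\cong N.
\end{equation}

(3) $\Rightarrow$ (4): By \eqref{eq:sum}, every irreducible character is of
the form $\chi_N$ with $N\in\mod A$ indecomposable. So
$\U_{\alpha_N}=\{\chi_N\}$ by \eqref{eq:ar}.

(3) $\Rightarrow$ (2): Suppose that $M_1,M_2,\ldots$ are pairwise
non-isomorphic indecomposables of degree $n$. By \eqref{eq:bound}, the
$\chi_{M_i}$ have a pointwise limit $\chi$ along a non-principal ultrafilter.
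It is a character of degree $n>0$, so it has an irreducible summand $\chi_N$
with $N\in\mod A$ indecomposable. Then
$\chi(\alpha_N)\ge\chi_N(\alpha_N)>0$. Hence $\chi_{M_i}(\alpha_N)>0$ for
infinitely many $i$, contrary to \eqref{eq:ar}.

(2) $\Rightarrow$ (3) and (1): We have $\deg M\le\chi_M(A)$, because the
direct sum of the simple modules is a quotient of $A$. Thus (2) implies that
$A$ is e-discrete, and Conjecture~\ref{co:BT} then gives (1). Independently
of the conjecture, write an irreducible character as $\chi_G$ with $G$
endofinite. Theorem~\ref{th:endo} and \eqref{eq:sum} yield $\chi_G=\chi_N$
with $N\in\mod A$.
\end{proof}

\section{Charts}\label{se:charts}

In this section $A$ is an artin algebra over a commutative artinian local
ring $k$ with residue field $\kappa$. Dimensions are taken over $\kappa$.

A \emph{complex} is a map $d\colon P_1\to P_0$ between projective
$A$-modules. We put $P=P_1\oplus P_0$ and regard $\End(P_1)\times\End(P_0)$
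and $\Hom(P_1,P_0)$ as subsets of $\End(P)$. If $P$ is finitely generated,
the endomorphisms of $P^{(I)}$ are the column-finite $I\times I$ matrices
over $\End(P)$. We write $\Mat_I(W)$ for the column-finite matrices with
entries in $W$, and we identify elements of $\End(P)$ with scalar matrices.

\begin{defn}
A \emph{chart} $(P,d,\Gamma,V)$ consists of a finitely generated complex
$(P,d)$, a $k$-subalgebra $\Gamma\subseteq\End(P_1)\times\End(P_0)$, and a
$\Gamma$-subbimodule $V\subseteq\Hom(P_1,P_0)$. Its \emph{points} with index
set $I$ are the complexes $(P^{(I)},d+x)$ with $x\in\Mat_I(V)$. We require:
\begin{enumerate}
\item[(C1)] $\delta(\gamma):=\gamma d-d\gamma$ lies in $V$ for all
$\gamma\in\Gamma$.
\item[(C2)] Every chain map between two points with the same index set has
its entries in $\Gamma$.
\end{enumerate}
\end{defn}

The map $\delta$ is a derivation, and we apply it entrywise to matrices. If
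$g$ and $g^{-1}$ are mutually inverse matrices with entries in $\Gamma$, then
\begin{equation}\label{eq:conj}
g(d+x)g^{-1}=d+(\delta(g)+gx)g^{-1}.
\end{equation}
So conjugation by $g$ takes points to points.

Every simple $\Gamma$-module occurs as a composition factor of the faithful
module $P$. We count the repetitions by setting
\[\rho(\Gamma)=\length_\Gamma P-
\#\{\text{isomorphism classes of simple $\Gamma$-modules}\}.\]

\begin{lem}\label{le:rho}
For a subalgebra $\Gamma'\subseteq\Gamma$ we have
$\rho(\Gamma')\ge\rho(\Gamma)$. The inequality is strict if two
non-isomorphic simple $\Gamma$-modules have a common composition factor over
$\Gamma'$.
\end{lem}
\begin{proof}
Let $\Omega$ be the direct sum of the simple $\Gamma$-modules, one of each
kind. The composition factors of $P$ are those of $\Omega$ and $\rho(\Gamma)$
further ones. Thus
$\length_{\Gamma'}P\ge\length_{\Gamma'}\Omega+\rho(\Gamma)$. Every simple
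$\Gamma'$-module occurs in $P$, hence in $\Omega$. So their number is at most
$\length_{\Gamma'}\Omega$, and it is smaller if one of them occurs twice in
$\Omega$.
\end{proof}

A chart can be shrunk, and its multiplicities can be changed.

\begin{lem}\label{le:new}
Let $(P,d,\Gamma,V)$ be a chart.
\begin{enumerate}
\item For a subbimodule $U\subseteq V$ and $d'\in d+V$, put
$\Gamma'=\{\gamma\in\Gamma\mid\gamma d'-d'\gamma\in U\}$. Then
$(P,d',\Gamma',U)$ is a chart.
\item Let $e_1,\ldots,e_m\in\Gamma$ be idempotents commuting with $d$, with
repetitions allowed. Then $P'=\bigoplus_ie_iP$, with the differential induced
by $d$ and with $\Gamma'=(e_i\Gamma e_j)_{i,j}$ and $V'=(e_iVe_j)_{i,j}$, is
a chart.
\item If in \emph{(2)} the $e_i$ generate $\Gamma$ as an ideal, then
$\rho(\Gamma')=\rho(\Gamma)$, and each point with infinite index set $I$ is
isomorphic to a point of the new chart with index set $I$.
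\end{enumerate}
\end{lem}
\begin{proof}
(1) The set $\Gamma'$ is a subalgebra, and (C1) holds by definition. Let
$f(d'+x)=(d'+y)f$ with $x,y\in\Mat_I(U)$. Then $f$ has entries in $\Gamma$,
by (C2) for the given chart. Hence $fd'-d'f=yf-fx$ has entries in $U$, which
says that $f$ has entries in $\Gamma'$.

(2) Condition (C1) is checked entrywise. The complex $P'$ is a direct summand
of $P^m$. Extending $x$ by zero makes each new point a direct summand of an
old one, with index set $I\times\{1,\ldots,m\}$. Extend chain maps by zero as
well to get (C2).

(3) The right module $Q=\bigoplus_ie_i\Gamma$ is a progenerator with
$\End(Q)=\Gamma'$ and $Q\otimes_\Gamma P=P'$. Morita equivalence gives
$\rho(\Gamma')=\rho(\Gamma)$. Since $I$ is infinite, there is an isomorphism
$g\colon\Gamma^{(I)}\to Q^{(I)}$. Now conjugate by $g$, using
\eqref{eq:conj}.
\end{proof}

The next lemma is the only place where e-discreteness enters.

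\begin{lem}\label{le:count}
Suppose that $A$ is e-discrete. Let $(P,d,\Gamma,V)$ be a chart with
$P\neq0$, let $J=\rad\Gamma$, and let $U\subseteq V$ be a subbimodule
containing $JV+VJ+\delta(J)$. Then
\[\dim V/U<\dim\Gamma/J.\]
\end{lem}
\begin{proof}
Put $T=V/U$ and $\bar\Gamma=\Gamma/J$, and let $\kappa^s$ be a separable
closure of $\kappa$. The units of $\bar\Gamma\otimes_\kappa\kappa^s$ act on
$T\otimes_\kappa\kappa^s$ by
\[g\cdot t=(\delta(g)+gt)g^{-1}.\]
Scalars act trivially, so each orbit lies in the image of a rational map from
a projective space of dimension $\dim\bar\Gamma-1$. Suppose that
$\dim T\ge\dim\bar\Gamma$. Then each orbit lies in a hypersurface. As
$\kappa^s$ is infinite, there are infinitely many orbits.

Take $t_1,\ldots,t_m$ from distinct orbits. We obtain a contradiction by
bounding $m$. The $t_i$ are defined over a finite separable extension $K$ of
$\kappa$. Lift the minimal polynomial of a primitive element to a monic
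$f\in k[z]$ and put $R=k[z]/(f)$. This $k$-algebra is free and separable, and
$R\otimes_k\kappa=K$. Lift $t_i$ to $x_i\in V\otimes_kR$.

A $k$-basis of $R$ containing $1$ turns $(P\otimes_kR,d+x_i)$ into a point of
the chart. An $R$-linear chain map between two such points is an element of
$\End(P)\otimes_kR$ whose coefficients form a column of its matrix. So it lies
in $\Gamma\otimes_kR$, by (C2). In view of \eqref{eq:conj}, our $m$ complexes
are pairwise non-isomorphic over the artin algebra $A\otimes_kR$. The same
holds for their cokernels $M_i$, because a finitely generated projective
presentation is determined up to isomorphism by its cokernel and its two
terms.

The $R$-length of $M_i$ is at most $n=\length_kP_0$. So $M_i$ has endolength
at most $n$ as an $A$-module, and so do its summands, by \eqref{eq:sum}. Let
$Z\in\mod A$ be the direct sum of the finitely many indecomposables of
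endolength at most $n$. By separability, the $A\otimes_kR$-module $M_i$ is a
summand of $M_i\otimes_kR$, hence of a finite direct sum of copies of
$Z\otimes_kR$. The module $Z\otimes_kR$ has $R$-length $\ell=\length_kZ$, so
it has at most $\ell$ indecomposable summands. Each occurs at most $n$ times
in $M_i$. Thus $m\le(n+1)^\ell$, and this bound does not depend on $R$.
\end{proof}

\section{Endofinite modules}\label{se:endo}

We retain the notation of Section~\ref{se:charts}. Two observations are
needed for the proof of Theorem~\ref{th:endo}.

\begin{lem}\label{le:pres}
A minimal projective presentation $X=(X_1\to X_0)$ of an endofinite module
$G$ has finite length over its ring $\End(X)$ of chain maps.
\end{lem}
\begin{proof}
Let $\fr=\rad A$. The map $\End(X)\to\End(G)$ is onto, and minimality gives
natural isomorphisms $X_i/\fr X_i\cong\Tor_i^A(A/\fr,G)$ for $i=0,1$.
Resolving $A/\fr$ by finitely generated free modules exhibits these groups as
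$\End(G)$-subquotients of finite powers of $G$. So $X/\fr X$ has finite
length over $\End(X)$. Multiplication by $k$-generators of $\fr^j$ shows that
$\fr^jX/\fr^{j+1}X$ is a quotient of a finite power of $X/\fr X$.
\end{proof}

For a matrix $x$, let $x^{(I)}$ be the block diagonal matrix with blocks $x$
indexed by $I$.

\begin{lem}\label{le:dynkin}
Let $\Delta_1,\Delta_2$ be division algebras and $T$ a
$\Delta_2$-$\Delta_1$-bimodule, all finite dimensional over $\kappa$, which
acts centrally. Suppose that $(\dim T)^2<4\dim\Delta_1\dim\Delta_2$. For $I$
infinite and $x\in\Mat_I(T)$, there are integers $a,b\ge1$, a $b\times a$
matrix $t$ over $T$, and invertible column-finite matrices $g_i$ over
$\Delta_i$ such that $g_2\,x^{(I)}g_1^{-1}=t^{(I)}$.
\end{lem}
\begin{proof}
The matrix $x$ is a map
$\Delta_1^{(I)}\to\Delta_2^{(I)}\otimes_{\Delta_2}T$ of right
$\Delta_1$-spaces. By adjunction it is a right module over
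$\left(\begin{smallmatrix}\Delta_1&T^*\\0&\Delta_2\end{smallmatrix}\right)$,
where $T^*=\Hom_{\Delta_2}(T,\Delta_2)$. The product of the dimensions of
$T^*$ over $\Delta_1$ and $\Delta_2$ is at most $3$. Such an algebra has
finite representation type; see \cite{DR1975} or
\cite[Theorem~VIII.5.4]{ARS}. Hence every module over it is a direct sum of
finite dimensional indecomposables \cite[Corollary~4.4]{RT1974}. Let $t$ be a
matrix for the direct sum of those that occur in $x$, each taken once. Their
multiplicities in $x$ are at most $|I|$, so $x^{(I)}\cong t^{(I)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:endo}]
The algebra $A$ is a finite product of e-discrete algebras over local rings,
and we may treat the factors separately. So let $k$ be local. Replace $G$ by
$G^{(I)}$ for a sufficiently large infinite set $I$; it remains endofinite by
\eqref{eq:sum}. Its minimal projective presentation $X$ then satisfies
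$X\cong X^{(I)}$ and $X_i\cong P_i^{(I)}$ with $P_i$ finitely generated.

Say that a chart \emph{contains} $X$ if $X$ is isomorphic to one of its points
with index set $I$. The chart
$(P,0,\End(P_1)\times\End(P_0),\Hom(P_1,P_0))$ does so. For any chart
$(P,d,\Gamma,V)$ containing $X$, each $\Gamma$-submodule $Y\subseteq P$ gives
an $\End(X)$-submodule $Y^{(I)}\subseteq X$, by (C2). Therefore
\[\rho(\Gamma)\le\length_\Gamma P\le\length_{\End(X)}X<\infty\]
by Lemma~\ref{le:pres}. Choose a chart containing $X$ with $\rho(\Gamma)$
maximal and, subject to this, with $\length_kV$ minimal. We claim that $V=0$.
This gives $X\cong(P,d)^{(I)}$, and the theorem follows with $N=\Coker d$.

We first normalise the chart. Write $1=e_1+\cdots+e_r$ with primitive
orthogonal idempotents in $\Gamma$. For $i\ne j$ we have
$e_ide_j=\delta(e_i)e_j\in V$. So $d$ can be replaced by $\sum_ie_ide_i$
without changing the points, and then the $e_i$ commute with $d$. Keeping one
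$e_i$ from each isomorphism class preserves $\rho$ and does not enlarge $V$;
see Lemma~\ref{le:new}(3). We may thus assume that
$\Gamma/J=\Delta_1\times\cdots\times\Delta_r$, where $J=\rad\Gamma$ and the
$\Delta_i$ are division algebras.

Suppose that $V\neq0$. Take a maximal subbimodule $U$ and put $T=V/U$, so
that $JT=0=TJ$. Write $X\cong(P^{(I)},d+x)$. It suffices to show that $x$ can
be chosen in $\Mat_I(U)$. For then $X$ is contained in the chart
$(P,d,\delta^{-1}(U),U)$ from Lemma~\ref{le:new}(1), and by
Lemma~\ref{le:rho} this contradicts our choice.

\smallskip
\emph{Case 1: $\delta(J)\not\subseteq U$.} Since $JT=0=TJ$, the map $J\to T$
induced by $\delta$ is a bimodule map. It is onto because $T$ is simple.
Choose $y\in\Mat_I(J)$ with $\delta(y)\equiv-x$ modulo $U$. The matrix $1+y$
is invertible, as $J$ is nilpotent. By \eqref{eq:conj}, conjugating with it
replaces $x$ by $(\delta(y)+x+yx)(1+y)^{-1}$, which lies in $\Mat_I(U)$.

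\smallskip
\emph{Case 2: $\delta(J)\subseteq U$.} As $T$ is simple, $T=e_jTe_i$ for one
pair $(i,j)$. We apply Lemma~\ref{le:count} to charts from
Lemma~\ref{le:new}(2), with the subbimodule of matrices having entries in
$U$. If $i=j$, the single idempotent $e_i$ gives $\dim T<\dim\Delta_i$. This
is impossible for a non-zero $\Delta_i$-space. So we may assume $T=e_2Te_1$.
Taking $p$ copies of $e_1$ and $q$ copies of $e_2$ gives
\[pq\dim T<p^2\dim\Delta_1+q^2\dim\Delta_2 .\]
For $p=\dim T$ and $q=2\dim\Delta_1$ this says
$(\dim T)^2<4\dim\Delta_1\dim\Delta_2$. Note also that
$\delta(\Gamma)\subseteq U$, since $\Gamma=J+\sum_le_l\Gamma e_l$ and
$\delta(e_l\Gamma e_l)\subseteq e_lVe_l\subseteq U$.

Apply Lemma~\ref{le:dynkin} to the image $\bar x\in\Mat_I(T)$ of $x$,
obtaining $a,b,t,g_1,g_2$. Let $(P',d,\Gamma',V')$ be the chart given by $a$
copies of $e_1$, $b$ copies of $e_2$, and one copy of every other $e_l$. Let
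$U'\subseteq V'$ consist of the matrices with entries in $U$. Then $V'/U'$ is
the space of $b\times a$ matrices over $T$, and we lift $t$ to $v\in V'$.
Lift $g_1$ and $g_2$ to column-finite matrices over $e_1\Gamma e_1$ and
$e_2\Gamma e_2$; these are invertible because $J$ is nilpotent. Together with
identity maps on the other summands they define an isomorphism
$g\colon P^{(I\times I)}\to P'^{(I)}$. Since $\delta(\Gamma)\subseteq U$,
formula \eqref{eq:conj} gives
\[g\,(d+x^{(I)})\,g^{-1}\in d+v+\Mat_I(U').\]
As $X\cong X^{(I)}$, the chart $(P',d+v,\Gamma'',U')$ from
Lemma~\ref{le:new}(1) contains $X$. Here
\[\Gamma''=\{\gamma\in\Gamma'\mid\gamma_2t=t\gamma_1\},\]
where $(\gamma_1,\gamma_2)$ is the image of $\gamma$ in
$\Mat_a(\Delta_1)\times\Mat_b(\Delta_2)$.

The column spaces $\Delta_1^a$ and $\Delta_2^b$ are non-isomorphic simple
$\Gamma'$-modules, and $T^b$ is a direct sum of copies of $\Delta_2^b$. The
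map $t\colon\Delta_1^a\to T^b$ is $\Gamma''$-linear. If it were non-zero, the
two simple modules would share a composition factor over $\Gamma''$. Then
Lemmas~\ref{le:rho} and~\ref{le:new}(3) would give
$\rho(\Gamma'')>\rho(\Gamma')=\rho(\Gamma)$, against the maximality of
$\rho(\Gamma)$. So $t=0$. Hence $\bar x=0$, that is, $x\in\Mat_I(U)$.
\end{proof}

\begin{rem}
Over an algebraically closed field the argument is shorter still. One has
$R=k$ in Lemma~\ref{le:count} and $\Delta_1=\Delta_2=T=k$ in Case~2, so
Lemma~\ref{le:dynkin} reduces to the rank normal form of a linear map.
\end{rem}

\section{An open problem}

Lemma~\ref{le:count} bounds endolengths by the size of a chart, and we have
not tried to relate this bound to the module $G$. In particular, the argument
does not answer the following, which is close to a question on supports of
characters in \cite[\S6]{Kr2013}.

\begin{question}
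Suppose that an artin algebra has an indecomposable module of infinite length
and finite endolength $n$. Does it have infinitely many non-isomorphic
indecomposable finite-length modules of endolength at most $n$?
\end{question}

\end{document}
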